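\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,paralist}
\usepackage[margin=3cm]{geometry}
\usepackage[english]{babel}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\la}{\lambda}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Sym}{\textup{Sym}}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\col}{col}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\title{On highest weight vectors: Three rows are harder than two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
In geometric complexity theory, lower bounds on multiplicities are certified by evaluating highest weight vectors, which are encoded by semistandard Young tableaux.
Bl\"aser, D\"orfler, and Ikenmeyer (CCC 2021) gave an evaluation algorithm that is exponential only in the treewidth of the tableau.
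They showed that a semistandard tableau with two rows and $d$ distinct entries has treewidth $O(\sqrt d)$.

They asked whether this bound persists for any larger constant number of rows.
We answer the question negatively: with three rows the treewidth can already be linear in $d$.
Moreover, under the exponential time hypothesis no algorithm evaluates three-row semistandard tableaux at the Fermat quartic in time $2^{o(d/\log d)}$, whereas a sum of $3^d$ terms always suffices.
The previous lower bound for semistandard tableaux excluded time $2^{o(\sqrt d)}$ and needed five rows.

Along the way we show that every graph with $M$ edges is a minor of the graph of a three-row semistandard tableau with $O(M\log M)$ entries, and that this bound is optimal.
\end{abstract}

\section{Introduction}
The geometric complexity theory program of Mulmuley and Sohoni \cite{MS01,MS08} seeks to separate varieties of polynomials by comparing the multiplicities of irreducible representations in their coordinate rings.
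The standard way to bound such a multiplicity from below is to write down highest weight vectors and to check that they remain linearly independent on the variety, see e.g.\ \cite{CIM17,BIP19}.
These vectors are encoded by Young tableaux, and the semistandard tableaux are enough.
The cost of the method is the cost of evaluating them.

Bl\"aser, D\"orfler, and Ikenmeyer \cite{BDI21} studied this cost systematically.
They attach a graph to each tableau and give an algorithm whose running time is exponential only in the treewidth of that graph.
For a semistandard tableau with two rows and $d$ distinct entries the graph is planar, so its treewidth is $O(\sqrt d)$ and the evaluation takes subexponential time.
They also prove that evaluation is NP-hard for semistandard tableaux with five rows, and that time $2^{o(\sqrt d)}$ is impossible there under the exponential time hypothesis (ETH).
Their stronger lower bound, which excludes time $2^{o(d)}$, uses tableaux that are not semistandard.

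This leaves open the possibility that semistandard tableaux are substantially easier than arbitrary ones.
Indeed, it is asked in \cite{BDI21} whether the treewidth bound $O(\sqrt d)$ extends to some constant number of rows greater than two.
In this paper we show that it fails for every such number, and that under ETH no other algorithm can recover the running time $2^{O(\sqrt d)}$, see Theorem~\ref{thm:main} below.

Our main tool is an embedding of arbitrary graphs into three-row tableaux, see Theorem~\ref{thm:embedding}.
It is a tableau analogue of a theorem of Dujmovi\'c and Wood \cite{DW05}, by which every graph with queue number $q$ has a two-queue subdivision with $O(\log q)$ new vertices per edge.
The idea of applying such a construction to Bourgain's monotone expanders is due to Dujmovi\'c, Sidiropoulos, and Wood \cite{DSW16}.
The new task is to do this with columns that are triangles, with every entry occurring equally often, and with exact control over the value of the highest weight vector.

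\section{Tableau functions and treewidth}\label{sec:tableaux}
This section fixes the notation and ends with the statement of our result.

A \emph{tableau} is a Young diagram whose boxes are filled with elements of a totally ordered set.
We call these elements \emph{labels}.
A tableau is \emph{semistandard} if its rows are weakly increasing and its columns are strictly increasing.
It has \emph{content $d\times n$} if it contains exactly $d$ labels and each of them occurs exactly $n$ times.
In this case we may rename the labels to $[d]:=\{1,\ldots,d\}$, keeping their order.

We identify a linear form in $x_1,\ldots,x_m$ with its coefficient vector in $\IC^m$, so that $\Sym^n\IC^m$ is the space of forms of degree $n$.
For $h\leq m$ and linear forms $\ell_1,\ldots,\ell_h$, let $\det(\ell_1,\ldots,\ell_h)$ be the top $h\times h$ minor of the matrix with columns $\ell_1,\ldots,\ell_h$.
Let $T$ be a tableau with at most $m$ rows and content $d\times n$.
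The product
\[
\prod_{(c_1,\ldots,c_h)\text{ column of }T}\det(\ell_{c_1},\ldots,\ell_{c_h})
\]
is homogeneous of degree $n$ in each of $\ell_1,\ldots,\ell_d$.
Hence it equals $\Phi_T(\ell_1^n,\ldots,\ell_d^n)$ for a unique multilinear form $\Phi_T$ on $(\Sym^n\IC^m)^d$.
The \emph{tableau function} $f_T(p):=\Phi_T(p,\ldots,p)$ is a homogeneous polynomial of degree $d$ on $\Sym^n\IC^m$.
Multilinearity gives
\begin{equation}\label{eq:evaluation}
f_T(\ell_1^n+\cdots+\ell_w^n)=\sum_{\varphi:[d]\to[w]}\ \prod_{(c_1,\ldots,c_h)\text{ column of }T}\det(\ell_{\varphi(c_1)},\ldots,\ell_{\varphi(c_h)}).
\end{equation}
The functions $f_T$ of the semistandard tableaux of shape $\la$ span the space of $\GL_m$-highest weight vectors of type $\la$ in degree $d$, see \cite{BIP19} and \cite[Sec.~5]{DIP20}.
We will evaluate them at the \emph{Fermat form}
\[
F_m:=x_1^n+\cdots+x_m^n.
\]

The \emph{graph $G_T$} of a tableau $T$ has the labels as its vertices, and two labels are adjacent if they share a column.
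The algorithm of \cite{BDI21} computes \eqref{eq:evaluation} in time $w^{O(\tau+1)}$ times a polynomial, given a tree decomposition of $G_T$ of width~$\tau$.
We need only two standard properties of the treewidth $\tw(G)$, see e.g.\ \cite[Ch.~7]{CFK15}.
First, it does not increase when we pass to a minor.
Second, one can delete at most $\tw(G)+1$ vertices from $G$ so that each remaining component contains at most half of the vertices of $G$.

Let $\col(G)$ be the number of proper colorings of $G$ with the colors $1,2,3$.
Deciding whether $\col(G)>0$ is NP-hard \cite{GJS76}, and computing $\col(G)$ is \#P-hard \cite{Lin86}.
ETH is the hypothesis that for some $\delta>0$ no algorithm solves 3-SAT with $N$ variables in time $O(2^{\delta N})$.
It implies that $\col(G)>0$ cannot be decided in time $2^{o(M)}$ for graphs with $M$ edges and no isolated vertices, see \cite{IPZ01} and \cite[Ch.~14]{CFK15}.

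\begin{theorem}[Main Theorem]\label{thm:main}
Fix $m\geq3$ and $n\geq 3$.

\noindent\textup{(1)} For infinitely many $d$ there is a semistandard tableau $T$ with exactly $m$ rows and content $d\times n$ such that $\tw(G_T)\geq cd$, where $c>0$ is an absolute constant.
If $n$ is even, then $T$ can be chosen with $f_T\neq0$.

\noindent\textup{(2)} Let $n$ be even, and let the input be a semistandard tableau $T$ with exactly $m$ rows and content $d\times n$.
\begin{compactitem}
\item[\textup{(a)}] Deciding whether $f_T(F_m)\neq0$ is NP-hard, and computing $f_T(F_m)$ is \#P-hard.
\item[\textup{(b)}] Unless ETH fails, no algorithm decides whether $f_T(F_m)\neq0$ in time $2^{o(d/\log d)}$.
\end{compactitem}
\end{theorem}

Part (1) is unconditional.
It is optimal up to the value of $c$, because $\tw(G_T)<d$.
The assumption $m\geq3$ is necessary in (1), and under ETH also in (2b), by the two-row results of \cite{BDI21}.
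The sum \eqref{eq:evaluation} for $F_m$ has $m^d$ terms, so (2b) determines the optimal exponent up to a factor $\log d$.
We do not remove this factor, and Proposition~\ref{pro:optimal} shows that no embedding of arbitrary graphs as minors can do so.
We also do not treat odd $n$ in (2).

\begin{remark}
For $m=3$ all our tableaux are rectangular.
If such a tableau has $r$ columns, then \eqref{eq:evaluation} gives
$f_T(\ell_1^n+\ell_2^n+\ell_3^n)=\det(\ell_1,\ell_2,\ell_3)^{r}f_T(F_3)$.
So the lower bounds in (2) also apply to deciding whether $f_T$ is nonzero on the variety of ternary forms of border Waring rank at most three.
\end{remark}

\section{Proof of the main theorem}
Both parts of Theorem~\ref{thm:main} come from a single construction.
Let $G$ be a simple graph on the vertex set $[N]$, and write each edge as $(i,j)$ with $i<j$.
Two edges $(i,j)$ and $(i',j')$ are \emph{nested} if $i<i'<j'<j$.
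A \emph{$q$-queue layout} of $G$ is a partition of its edges into at most $q$ classes, called queues, none of which contains two nested edges \cite{HR92}.

\begin{theorem}\label{thm:embedding}
Let $n\geq3$.
Let $G$ be a graph with $M\geq1$ edges, maximum degree $\Delta$, and no isolated vertices, given with a $q$-queue layout, where $q\leq M$.
Put
\[
t:=\lceil\log_2\Delta\rceil+\lceil\log_2q\rceil+1.
\]
In time polynomial in $n$ and $M$ one can compute an integer $K\geq0$ and a rectangular semistandard tableau $T$ with three rows and content $d\times n$ such that
\begin{compactitem}
\item[\textup{(a)}] $d\leq 9(2t+1)M$,
\item[\textup{(b)}] $G$ is a minor of $G_T$,
\item[\textup{(c)}] $f_T(F_3)=2^K\col(G)$ if $n$ is even.
\end{compactitem}
\end{theorem}
The proof occupies Sections~\ref{sec:content} and~\ref{sec:sorting}.
The passage from three rows to $m$ rows is easy.

\begin{lemma}\label{lem:morerows}
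Let $T$ be a rectangular semistandard tableau with three rows and content $d\times n$, and let $m\geq3$.
Increase all its labels by $m$ and attach $n$ columns $(1,2,\ldots,m)$ on the left.
The result $T^+$ is semistandard, has exactly $m$ rows and content $(d+m)\times n$, and $G_T$ is isomorphic to a subgraph of $G_{T^+}$.
If $n$ is even, then $f_{T^+}(F_m)=m!\,f_T(F_3)$.
\end{lemma}
\begin{proof}
Only the last claim needs an argument.
The old and the new columns have no label in common, so the sum \eqref{eq:evaluation} splits into two factors.
The new columns contribute $(\pm1)^n=1$ for each of the $m!$ bijections $[m]\to[m]$, and zero for all other maps.
Every old label lies in a column of height three, whose determinant vanishes if it involves some $x_j$ with $j>3$.
So the old columns contribute $f_T(F_3)$.
\end{proof}

\subsection*{Linear treewidth}
We apply Theorem~\ref{thm:embedding} to a family of graphs for which $\Delta$ and $q$ are bounded.
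Such a family is provided by the existence of monotone expanders.

\begin{theorem}[Bourgain \cite{Bou09}, Bourgain--Yehudayoff \cite{BY13}]\label{thm:monotone}
There are constants $D$ and $0<\varepsilon\leq1$ such that for infinitely many $N$ there exist strictly increasing partial maps $\psi_1,\ldots,\psi_D$ from $[N]$ to $[N]$ with
\[
|\psi_1(A)\cup\cdots\cup\psi_D(A)|\geq(1+\varepsilon)|A|\quad\text{for all }A\subseteq[N]\text{ with }|A|\leq N/2.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Take $N>D$ and $\psi_1,\ldots,\psi_D$ as in Theorem~\ref{thm:monotone}, and let $\psi_0$ be the identity.
Let $G$ be the bipartite graph on $[2N]$ with the edges $(i,N+\psi_j(i))$ for $0\leq j\leq D$ and $i$ in the domain of $\psi_j$.
Put each edge into the queue with the least index $j$ that produces it.
The maps are increasing, so this is a $(D+1)$-queue layout.
Moreover $\Delta\leq D+1$ and $N\leq M\leq(D+1)N$, and no vertex is isolated.

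Contracting the edges $(i,N+i)$ gives a graph $H$ on $[N]$ in which every set $A$ with $|A|\leq N/2$ has at least $\varepsilon|A|$ neighbors outside $A$.
Choose a set $Z$ of at most $\tw(H)+1$ vertices such that every component of $H-Z$ has at most $N/2$ vertices.
We claim that $|Z|\geq\varepsilon N/4$.
We may assume $|Z|\leq N/4$.
Then some union $A$ of components of $H-Z$ satisfies $N/4\leq|A|\leq N/2$: either one component has at least $N/4$ vertices, or we collect components until their total size first reaches $N/4$.
All neighbors of $A$ outside $A$ lie in $Z$, which proves the claim.

Let $T$ be the tableau that Theorem~\ref{thm:embedding} assigns to $G$.
It has $d\leq CN$ labels, where $C$ depends only on $D$.
Since $H$ is a minor of $G_{T^+}$, we obtain
\[
\tw(G_{T^+})\geq\frac{\varepsilon N}{4}-1\geq\frac{\varepsilon}{8C}\,(d+m)
\]
for all sufficiently large $N$ in the family.
The treewidth tends to infinity with $N$, so infinitely many values of $d+m$ occur.
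Finally, $G$ is bipartite, so for even $n$ we have $f_{T^+}(F_m)=m!\,2^K\col(G)>0$.
\end{proof}

\subsection*{No fast evaluation}
\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $G$ be any graph with $M\geq2$ edges.
We may assume that it has no isolated vertices, since each of them only multiplies $\col(G)$ by three.
Put every edge into a queue of its own.
Then $q=M$ and $\Delta\leq M$.
Theorem~\ref{thm:embedding} and Lemma~\ref{lem:morerows} produce in polynomial time a semistandard tableau $T^+$ with exactly $m$ rows and $O(M\log M)$ labels, and an integer $K$, such that
\[
f_{T^+}(F_m)=m!\,2^K\col(G).
\]
This proves (a).
If $d=O(M\log M)$, then $d/\log d=O(M)$.
An algorithm as in (b) would therefore decide $\col(G)>0$ in time $2^{o(M)}$, contradicting ETH.
\end{proof}

\subsection*{The logarithmic factor}
For general graphs Theorem~\ref{thm:embedding} uses $O(M\log M)$ labels.
A counting argument shows that this cannot be improved, even with more rows.

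\begin{proposition}\label{pro:optimal}
Fix $m$ and $n$.
There is a constant $c'>0$ with the following property.
For all large $k$ there is a graph with fewer than $3k$ edges and maximum degree three that is not a minor of $G_T$ for any semistandard tableau $T$ with at most $m$ rows and content $d\times n$, where $d\leq c'k\log k$.
\end{proposition}
\begin{proof}
A semistandard tableau is determined by the number of occurrences of each label in each row.
So there are at most $(n+1)^{md}$ tableaux $T$ for a given $d$.
The graph $G_T$ has at most $mnd$ edges.
A minor is specified by deleting some vertices and by keeping, deleting, or contracting each edge, so $G_T$ has at most $2^d3^{mnd}$ minors up to isomorphism.
Altogether the tableaux with $d\leq d_0$ yield at most $C_1^{d_0}$ isomorphism types, where $C_1$ depends only on $m$ and $n$.

Now join two disjoint paths on $k$ vertices each by a perfect matching.
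This can be done in $k!$ ways, and each resulting graph has $3k-2$ edges.
The matching, viewed as a permutation, can be read off from the abstract graph once we mark the matching edges, say which path comes first, and orient both paths.
Hence there are at least $k!/2^{3k+3}$ isomorphism types.
For small $c'$ and large $k$ this exceeds $C_1^{c'k\log k}$.
\end{proof}

\section{Equalizing the content}\label{sec:content}
In a tableau of content $d\times n$ all labels occur equally often, which is inconvenient when one designs gadgets.
In this section we remove this constraint for the tableaux that we need.

A \emph{skeleton} is a rectangular semistandard tableau with three rows such that
\begin{compactitem}
\item[(S1)] every label occurs at most three times, and
\item[(S2)] every label that occurs more than once occurs exactly once in the third row.
\end{compactitem}
A set $X$ of labels is \emph{closed} if, whenever a label of $X$ stands in the third row, the two labels above it also belong to $X$.

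Let $S$ be a skeleton with $s$ columns, and let $n\geq3$.
We construct a tableau $S^{(n)}$ as follows.
First repeat every column of $S$ exactly $n$ times.
A label $x$ that occurs $k$ times in $S$ now occupies $kn$ boxes.
We replace it by $k$ new labels $x^1<\cdots<x^k$, the \emph{copies} of $x$.
Copies of different labels are ordered like the labels themselves.
If $k=1$, then all $n$ boxes receive $x^1$.
If $k\geq2$, then by (S2) exactly $n$ of the boxes lie in the third row, and we proceed in two steps.
\begin{compactitem}
\item The $n$ boxes in the third row receive, from left to right, each of $x^1,\ldots,x^{k-1}$ once, and then $x^k$ exactly $n-k+1$ times. By (S1) we have $n-k+1\geq1$.
\item The other $(k-1)n$ boxes are read from left to right, first in the first row and then in the second. They receive each of $x^1,\ldots,x^{k-1}$ exactly $n-1$ times, in this order, and then $x^k$ exactly $k-1$ times.
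\end{compactitem}

\begin{proposition}\label{pro:equalize}
The tableau $T:=S^{(n)}$ is semistandard and has content $3s\times n$. Moreover:
\begin{compactitem}
\item[\textup{(a)}] If two labels are adjacent in $G_S$, then some copies of them are adjacent in $G_T$.
\item[\textup{(b)}] If $X$ is closed and induces a connected subgraph of $G_S$, then the set $\tilde X$ of all copies of its labels induces a connected subgraph of $G_T$.
\item[\textup{(c)}] If $n$ is even, then $f_T(F_3)=\col(G_S)$.
\end{compactitem}
\end{proposition}
\begin{proof}
Each copy occurs exactly $n$ times, and there is one copy for each box of $S$.
In every row the copies of a label appear in weakly increasing order.
So $T$ is semistandard of content $3s\times n$.
Every column of $T$ consists of copies of the labels of a column of $S$, and every column of $S$ arises in this way, which gives (a).

The remaining claims rest on one observation.
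Suppose that $x$ has more than one copy, and let $(x',x'',x)$ be the column of $S$ that has $x$ in its third row.
Then $x'<x''<x$, and by construction
\begin{equation}\label{eq:anchor}
\text{every copy of $x$ stands in a column of $T$ below a copy of $x'$ and a copy of $x''$.}
\end{equation}

For (b) we show by induction along the order of the labels that, for each $x\in X$, all copies of $x$ lie in one component of the subgraph induced by $\tilde X$.
This is clear if $x$ has only one copy.
Otherwise $x'\in X$, because $X$ is closed.
The copies of $x'$ lie in one component by induction, and by \eqref{eq:anchor} every copy of $x$ is adjacent to one of them.
Now (b) follows from (a) and the connectedness of $X$.

For (c), use \eqref{eq:evaluation} with $\ell_j=x_j$.
The term of a map $\varphi$ is nonzero exactly if $\varphi$ is a proper coloring of $G_T$.
We claim that such a coloring is constant on the copies of each label $x$, and we use the same induction.
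Let $x$ have more than one copy.
By induction the copies of $x'$ have a common color, and so do the copies of $x''$.
These two colors differ by (a).
By \eqref{eq:anchor} every copy of $x$ has the third color, which proves the claim.
Hence $\varphi$ comes from a proper coloring of $G_S$.
Conversely, every proper coloring of $G_S$ gives one of $G_T$.
For such a coloring, the $n$ columns of $T$ that come from one column of $S$ have the same determinant $\pm1$.
Since $n$ is even, the term of $\varphi$ equals~$1$.
\end{proof}

\section{Sorting with three rows}\label{sec:sorting}
We now construct a skeleton for the graph $G$ of Theorem~\ref{thm:embedding}.
The information about $G$ is kept in a sequence of \emph{registers} $R_0,\ldots,R_t$.
A register is an ordered set of labels, each of which carries the color of a vertex of $G$.
Its labels are written in the third row and are later read in the first or in the second row.
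The choice between these two rows lets us reorder them.

We list the columns from left to right, and write each as a triple from top to bottom.
Every label is new at its first mention.

\subsection*{The start}
For $v=1,\ldots,N$ we write the column
\[
(u_v,\,u'_v,\,r_v).
\]
The labels $u_v$, $u'_v$, and $r_v$ form the sets $U$, $U'$, and $R_0$, respectively.
We say that these three labels \emph{belong to} the vertex $v$.

\subsection*{One round}
Round $i$, where $1\leq i\leq t$, depends on a subset $P\subseteq R_{i-1}$ and on a number $e(y)\in\{1,2\}$ for each $y\in R_{i-1}$.
We choose these data below.
The round consists of three groups of columns.
\begin{compactitem}
\item[(I)] For each $y\in P$, in increasing order, write the columns $(a_y,y,b_y)$ and $(a'_y,y,b'_y)$.
\item[(II)] For each $y\in R_{i-1}\setminus P$, in increasing order, write the columns $(y,a_y,b_y)$ and $(y,a'_y,b'_y)$.
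\item[(III)] For each $y\in R_{i-1}$, in the order in which it was treated in (I) and (II), write $e(y)$ columns $(b_y,b'_y,z)$, each with a new label $z$. We call these labels $z$ the \emph{children} of $y$.
\end{compactitem}
The labels $a_y,a'_y$ from (I) form the set $A_i^-$, and those from (II) form $A_i^+$.
The labels $b_y,b'_y$ form $B_i$, and the children form $R_i$.
All labels introduced for $y$ belong to the same vertex as $y$.
The register $R_i$ is ordered by first appearance.
So it lists first the children of $P$ and then the children of $R_{i-1}\setminus P$, keeping the order within both parts.

For example, with $R_{i-1}=\{3,4\}$, $P=\{4\}$, and one child each, the round reads
\[
\begin{array}{|c|c|c|c|c|c|}\hline
1&2&3&3&7&9\\\hline
4&4&5&6&8&10\\\hline
7&8&9&10&11&12\\\hline
\end{array}
\]
In a proper coloring, $11$ has the color of $4$ and $12$ has the color of $3$, so the two colors have changed places.
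This way of copying a color through two triangles with a common edge is a standard gadget.

\subsection*{The choice of the rounds}
Number the queues by $0,\ldots,q-1$.
Number the edges of $G$ by $1,\ldots,M$, first by their queue and within a queue lexicographically.
Since a queue contains no nested edges,
\begin{equation}\label{eq:queue}
\text{if $(i,j)$ precedes $(i',j')$ in the same queue, then $i\leq i'$ and $j\leq j'$.}
\end{equation}

In the first $h:=\lceil\log_2\Delta\rceil$ rounds we take $P$ to be the whole register.
We choose the numbers $e(y)$ so that exactly $\min(2^i,\deg v)$ labels of $R_i$ belong to the vertex $v$.
Thus $R_h$ consists of $\deg(1)$ labels that belong to $1$, followed by $\deg(2)$ labels that belong to $2$, and so on.
We identify the labels of $R_h$ that belong to $v$ with the half-edges at $v$, in the order of the edge numbers.

In the remaining $\lceil\log_2q\rceil+1$ rounds every label has one child, which represents the same half-edge.
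Give each half-edge a binary \emph{key} of length $\lceil\log_2q\rceil+1$.
Its leading digit is $0$ for the half-edge at the smaller endpoint and $1$ for the half-edge at the larger endpoint.
The other digits are the number of the queue.
We use one round per digit, from the last digit to the leading one, and let $P$ consist of the half-edges for which this digit is~$0$.
This is radix sort.
Hence $R_t$ is ordered by keys, and half-edges with equal keys appear in the same order as in $R_h$.
By \eqref{eq:queue}, the order in $R_h$ of half-edges with equal keys is the order of their edge numbers.
Therefore
\[
R_t=\{y_1<\cdots<y_M<y'_1<\cdots<y'_M\},
\]
where $y_j$ and $y'_j$ belong to the two endpoints of edge number $j$.

\subsection*{The end}
For $j=1,\ldots,M$ we write the column
\[
(y_j,\,y'_j,\,w_j).
\]
The labels $w_j$ form the set $W$ and belong to no vertex.
Let $S$ be the array of all the columns that we have written.
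We order its labels by
\begin{equation}\label{eq:order}
U<U'<A_1^-<R_0<A_1^+<B_1<A_2^-<R_1<A_2^+<B_2<\cdots<A_t^-<R_{t-1}<A_t^+<B_t<R_t<W,
\end{equation}
and within each of these sets by first appearance from left to right.

\begin{proposition}\label{pro:skeleton}
The array $S$ is a skeleton with at most $3(2t+1)M$ columns. Moreover:
\begin{compactitem}
\item[\textup{(a)}] For each vertex $v$, the set $X_v$ of labels that belong to $v$ is closed and induces a connected subgraph of $G_S$. If $v$ and $v'$ are adjacent in $G$, then $G_S$ has an edge between $X_v$ and $X_{v'}$.
\item[\textup{(b)}] $\col(G_S)=2^K\col(G)$, where $K:=N+|R_0|+\cdots+|R_{t-1}|$.
\end{compactitem}
\end{proposition}
\begin{proof}
The following table shows from which sets the entries of $S$ are taken.
\begin{center}
\begin{tabular}{c|c|ccc|c}
 & start & round $i$, (I) & round $i$, (II) & round $i$, (III) & end\\\hline
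row 1 & $U$ & $A_i^-$ & $R_{i-1}$ & $B_i$ & $R_t$\\
row 2 & $U'$ & $R_{i-1}$ & $A_i^+$ & $B_i$ & $R_t$\\
row 3 & $R_0$ & $B_i$ & $B_i$ & $R_i$ & $W$
\end{tabular}
\end{center}
By construction the entries within one cell of the table are weakly increasing.
In row 3 the cells (I) and (II) together list $B_i$ in increasing order.
All other steps from one cell to the next in a row, including the steps between rounds, lead to a later set in \eqref{eq:order}.
So the rows are weakly increasing.
The columns are strictly increasing by \eqref{eq:order} together with $b_y<b'_y$ and $y_j<y'_j$.

The labels in $U$, $U'$, $A_i^\pm$, and $W$ occur once.
A label in a register occurs once in the third row and at most twice elsewhere.
The labels $b_y$ and $b'_y$ occur once in the third row and $e(y)\leq2$ times elsewhere.
Thus $S$ is a skeleton.
Every register has at most $2M$ labels, so round $i$ has $2|R_{i-1}|+|R_i|\leq6M$ columns.
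The start and the end together have $N+M\leq3M$ columns.

Each column of $S$, except for the last $M$, consists of labels that belong to a single vertex.
The last $M$ columns have labels of $W$ in the third row.
So $X_v$ is closed.
Apart from the column $(u_v,u'_v,r_v)$, each column contained in $X_v$ shares a label with an earlier column contained in $X_v$.
So $X_v$ is connected.
The last $M$ columns provide the required edges, which proves (a).

For (b), fix the colors of $R_0$, that is, a map $\kappa:[N]\to\{1,2,3\}$.
We count its extensions to a coloring in which every column has three different colors.
Each pair $(u_v,u'_v)$ can be colored in two ways.
In a round, the labels $y,b_y,b'_y$ form a triangle in $G_S$.
So, given the color of $y$, there are two ways to color $(b_y,b'_y)$.
Each of them determines the colors of $a_y$ and $a'_y$ uniquely, and forces every child of $y$ to have the color of $y$.
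Hence there are exactly $2^K$ extensions to the labels outside $W$ that are valid on all but the last $M$ columns.
In each of them $y_j$ and $y'_j$ carry the colors that $\kappa$ gives to the endpoints of edge $j$.
The label $w_j$ can then be colored in exactly one way if these two colors differ, and the column is invalid otherwise.
So $\kappa$ has $2^K$ extensions if it is a proper coloring of $G$, and none otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embedding}]
Let $T:=S^{(n)}$.
Both $T$ and $K$ are computable in polynomial time.
By Propositions~\ref{pro:equalize} and~\ref{pro:skeleton}, the tableau $T$ is semistandard of content $d\times n$ with $d\leq9(2t+1)M$.
The sets $\tilde X_v$ are pairwise disjoint and connected in $G_T$, and two of them are joined by an edge whenever the corresponding vertices are adjacent in $G$.
So $G$ is a minor of $G_T$.
Finally, for even $n$ we have $f_T(F_3)=\col(G_S)=2^K\col(G)$.
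\end{proof}

\begin{thebibliography}{DSW16}

\bibitem[BDI21]{BDI21}
M.~Bl\"aser, J.~D\"orfler, and C.~Ikenmeyer.
On the complexity of evaluating highest weight vectors.
In \emph{36th Computational Complexity Conference (CCC 2021)}, LIPIcs 200, article 29, 2021.

\bibitem[BIP19]{BIP19}
P.~B\"urgisser, C.~Ikenmeyer, and G.~Panova.
No occurrence obstructions in geometric complexity theory.
\emph{J. Amer. Math. Soc.}, 32:163--193, 2019.

\bibitem[Bou09]{Bou09}
J.~Bourgain.
Expanders and dimensional expansion.
\emph{C. R. Math. Acad. Sci. Paris}, 347:357--362, 2009.

\bibitem[BY13]{BY13}
J.~Bourgain and A.~Yehudayoff.
Expansion in $\mathrm{SL}_2(\mathbb R)$ and monotone expanders.
\emph{Geom. Funct. Anal.}, 23:1--41, 2013.

\bibitem[CFK$^+$15]{CFK15}
M.~Cygan, F.~V. Fomin, \L.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh.
\emph{Parameterized Algorithms}.
Springer, 2015.

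\bibitem[CIM17]{CIM17}
M.-W. Cheung, C.~Ikenmeyer, and S.~Mkrtchyan.
Symmetrizing tableaux and the 5th case of the Foulkes conjecture.
\emph{J. Symbolic Comput.}, 80:833--843, 2017.

\bibitem[DIP20]{DIP20}
J.~D\"orfler, C.~Ikenmeyer, and G.~Panova.
On geometric complexity theory: Multiplicity obstructions are stronger than occurrence obstructions.
\emph{SIAM J. Appl. Algebra Geom.}, 4:354--376, 2020.
The section number refers to the arXiv version of January 2019.

\bibitem[DSW16]{DSW16}
V.~Dujmovi\'c, A.~Sidiropoulos, and D.~R. Wood.
Layouts of expander graphs.
\emph{Chicago J. Theoret. Comput. Sci.}, article 1, 2016.

\bibitem[DW05]{DW05}
V.~Dujmovi\'c and D.~R. Wood.
Stacks, queues and tracks: Layouts of graph subdivisions.
\emph{Discrete Math. Theor. Comput. Sci.}, 7:155--202, 2005.

\bibitem[GJS76]{GJS76}
M.~R. Garey, D.~S. Johnson, and L.~Stockmeyer.
Some simplified NP-complete graph problems.
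\emph{Theoret. Comput. Sci.}, 1:237--267, 1976.

\bibitem[HR92]{HR92}
L.~S. Heath and A.~L. Rosenberg.
Laying out graphs using queues.
\emph{SIAM J. Comput.}, 21:927--958, 1992.

\bibitem[IPZ01]{IPZ01}
R.~Impagliazzo, R.~Paturi, and F.~Zane.
Which problems have strongly exponential complexity?
\emph{J. Comput. System Sci.}, 63:512--530, 2001.

\bibitem[Lin86]{Lin86}
N.~Linial.
Hard enumeration problems in geometry and combinatorics.
\emph{SIAM J. Algebraic Discrete Methods}, 7:331--335, 1986.

\bibitem[MS01]{MS01}
K.~D. Mulmuley and M.~Sohoni.
Geometric complexity theory I: An approach to the P vs.\ NP and related problems.
\emph{SIAM J. Comput.}, 31:496--526, 2001.

\bibitem[MS08]{MS08}
K.~D. Mulmuley and M.~Sohoni.
Geometric complexity theory II: Towards explicit obstructions for embeddings among class varieties.
\emph{SIAM J. Comput.}, 38:1175--1206, 2008.

\end{thebibliography}

\end{document}
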